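\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\snr}{\textsf{SNR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Computational Limits of Clustering in Anisotropic Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a mixture of $k$ anisotropic Gaussians in $\R^d$ can be clustered efficiently when its clusters are well separated and none is exponentially small. For a shared covariance matrix, time $d^{\,\mathrm{polylog}\,k}f(k)$ is known to suffice. We show that different covariance matrices make the problem exponentially harder. First, we construct equally weighted mixtures in which every two clusters are separated by a hyperplane with an arbitrarily large margin. Polynomially many samples determine the clusters, yet statistical query algorithms need complexity $d^{\,k^{\Omega(1)}}$ to label more than a $2/k$ fraction correctly. Second, we treat all algorithms, assuming subexponential hardness of Learning With Errors. There are mixtures with polynomially bounded weights, whose pairwise overlaps and Bayes error are below any prescribed power of $1/k$, on which every algorithm running in time $2^{k^c}$ misclusters a $1-o(1)$ fraction of the data.
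\end{abstract}

\section{Introduction}

In a Gaussian Mixture Model (GMM) the observations are
\begin{equation}\label{eq:model}
Y_j=\theta^*_{z_j^*}+\epsilon_j,\qquad \epsilon_j\sim\N(0,\Sigma^*_{z_j^*})\text{ independently},\qquad j\in[n].
\end{equation}
The labels $z_j^*\in[k]$ are drawn independently with probabilities $w_1,\dots,w_k$, and the task is to recover them from $Y_1,\dots,Y_n\in\R^d$.

For identity covariance matrices, Lloyd's algorithm attains the minimax error \cite{lz}. Chen and Zhang \cite{cz} asked for the limit of clustering in the anisotropic case, and whether a polynomial-time procedure attains it. They considered a shared covariance matrix (Model 1) and cluster-specific ones (Model 2). In both, a hard EM algorithm reaches the optimal rate $\exp(-(1+o(1))\snr^2/8)$ for a suitable signal-to-noise ratio. Their guarantee needs balanced clusters, well-conditioned covariance matrices, a good initialization and, in Model 2, bounded $k$ and $d$. See \cite{dggt} for other mixtures, and \cite{ddw} for evidence of a polynomial sample size gap when $k=2$.

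Without the conditioning assumption, it is not clear how to find the clusters at all. Two clusters separated by a hyperplane can be found in polynomial time \cite{bv}. For general $k$, the known algorithms have an exponent of $d$ that is at least linear in $k$ \cite{bk,dhkk,bdjkkv}. The ``parallel pancakes'' mixture shows that this is unavoidable for statistical query (SQ) algorithms \cite{dks}, and related mixtures are hard under lattice assumptions \cite{brst,gvv}. All of these hard instances, however, contain clusters of exponentially small weight.

Buhai and Steurer \cite{bs} showed that, in Model 1, the small weights are the source of the hardness. Anderson et al.\ \cite{abbks} then clustered sufficiently separated Model 1 mixtures with weights at least $1/\mathrm{poly}(k)$ in time $d^{O(\log^2k)}f(k)$. For centered mixtures with different covariance matrices they needed only time $d^{O(1)}f(k)$. Both \cite{abbks} and \cite{dkklp} raise the question of what polynomially bounded weights make possible. The lower bounds in the literature for such weights are quasi-polynomial and restricted to SQ or low-degree algorithms \cite{dkklp,dkpz}. This leaves open the complexity of clustering well-separated mixtures in Model 2.

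We show that quasi-polynomial complexity is out of reach there. We prove two lower bounds.

The first holds under the most favorable assumptions on weights and separation. All weights equal $1/k$, and the signal-to-noise ratio of \cite{cz} may be as large as we like, provided $d$ is large. Even so, every SQ algorithm with at most $2^{d^{1/3}}$ queries of tolerance $d^{-k^{1/57}/10}$ has
\[
\text{expected misclustering error}\ \ge\ 1-2/k,
\]
while $d^2\,\mathrm{poly}(k)$ samples suffice for vanishing error. In place of parallel pancakes we use thin needles along pairwise skew lines in a hidden four-dimensional subspace.

The second removes the restriction on the algorithm. Under subexponential hardness of Learning With Errors (LWE), we give well-separated mixtures with weights at least $1/\mathrm{poly}(k)$ for which
\[
\text{Bayes error}\le k^{-A},\qquad \text{error of every algorithm of size }2^{k^c}\ \ge\ 1-k^{-c}.
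\]
Here $A$ is any constant and $c=c(A)>0$. The needles are now traced out by the points of a randomly dilated lattice.

\paragraph{Paper Organization.} Section \ref{sec:equal} treats equal weights and Section \ref{sec:poly} treats polynomially bounded weights. The proofs are in Sections \ref{sec:pf2} and \ref{sec:pf3}, and the technical lemmas are in Section \ref{sec:tech}.

\paragraph{Notation.} We write $\varphi_j$ for the standard normal density on $\R^j$ and $\varphi=\varphi_1$. Throughout, $g\sim\N(0,1)$, $G$ is a standard normal vector, and $\chi_j$ is the norm of such a vector in $\R^j$. The positive constants $C,c$ may change from line to line, and the integer $m$ is always sufficiently large. For a measure $\nu$ we write $\nu(f)=\int f\,d\nu$. For $0<\beta\le1/2$ and $\rho=\sqrt{1-\beta^2}$, the \emph{thickening} $U_\beta$ maps the law of $X$ to that of $\rho X+\beta G$, and extends linearly to signed measures. For a law $A$ on $\R^j$ and $V\in\R^{d\times j}$ with orthonormal columns, $P_{A,V}$ is the law of $VX+(I_d-VV^T)G$ with $X\sim A$. A \emph{needle} is a Gaussian measure supported on a line.

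\section{GMM with Equal Weights}\label{sec:equal}

\subsection{Model}
In this section $w_1=\dots=w_k=1/k$ in \eqref{eq:model}.

\paragraph{Signal-to-noise Ratio.} Let $p_a$ be the density of cluster $a$. The quantity that \cite{cz} uses for Model 2 is
\[
\snr'=2\min_{a\ne b}\min\big\{\|x\|:\ p_b(y)\ge p_a(y)\text{ at }y=\theta_a^*+\Sigma_a^{*1/2}x\big\}.
\]
We also use the \emph{margin}
\[
\min_{a\neq b}\ \max_{e\ne0}\ \frac{|\ip{e}{\theta^*_a-\theta^*_b}|}{\max\{\|\Sigma_a^{*1/2}e\|,\|\Sigma_b^{*1/2}e\|\}},
\]
which is large when every two clusters are separated by a hyperplane. In Model 1 both equal the smallest Mahalanobis distance between two centers.

\paragraph{Loss Function.} The misclustering error is $h(\hat z,z^*)=\min_\psi n^{-1}\sum_j\mathbb I\{\psi(\hat z_j)\ne z^*_j\}$, where $\psi$ ranges over permutations of $[k]$. For a classifier $\hat c:\R^d\to[k]$ we use $h(\hat c)=\min_\psi\mathbb P(\psi(\hat c(Y))\ne z^*)$, where $(Y,z^*)$ is a fresh observation.

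\paragraph{Statistical Queries.} An SQ algorithm adaptively submits functions $q:\R^d\to[-1,1]$ and receives numbers within a tolerance $\tau$ of $\E q(Y)$. It then outputs a classifier. A tolerance $\tau$ corresponds to a sample size of about $\tau^{-2}$.

\subsection{Separated Needles with Gaussian Moments}

\begin{theorem}\label{thm:design}
For $k=m^{54}(m+1)^2$ there are needles $N_1,\dots,N_k$ in $\R^4$, with variances at most $1$ and means of squared norm at most $21\log m$, that have the following properties.
\begin{enumerate}
\item[(a)] The mixture $k^{-1}\sum_aN_a$ has the same moments as $\N(0,I_4)$ up to degree $m$.
\item[(b)] For all $a\ne b$ there is a unit vector $e$ such that $\ip e\cdot$ is constant on each of the two supporting lines, and the two constants differ by at least $k^{-2}$.
\end{enumerate}
\end{theorem}

With a shared covariance matrix, equal weights allow only $O(\log k)$ matching moments \cite{bs,dkklp}. The reason is that the Gaussian tails must then be supplied by distant, and hence light, clusters. We supply them with clusters that are nearly centered and have nearly unit variance along their own lines. Put $\lambda^2=82\log m$ and
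\[
D=\{(a,v):\ 0\le v\le1,\ a^2\le\lambda^2v(1-v)\},\qquad f_p(a,v)=\E p(a+\sqrt v\,g).
\]
For $(a,v)$ on the boundary of the ellipse $D$, the density of $\N(a,v)$ divided by $\varphi$ is a bump whose width is proportional to its distance from the origin. Such bumps can tile the tails without small weights. The next lemma is the quantitative form of this idea, and both lower bounds rest on it.

\begin{lemma}\label{lem:key}
If $p$ is an even polynomial of degree at most $m$ and $f_p\ge0$ on $D$, then
$\E p(\chi_4)\ge m^{-48}\max_Df_p$.
\end{lemma}

The mean value property of the heat equation \cite{fulks} is a classical relative: it writes $\N(0,1)$ as a mixture of Gaussians along a bounded curve. To obtain equal weights we use Kane's method for designs \cite{kane}, which \cite{dkklp} applied to Model 1.

\subsection{Computational Lower Bound}

Take $m,k$ and the needles from Theorem \ref{thm:design}. Fix any $\Delta\ge10\sqrt{\log k}$ and $d\ge(k\Delta)^{30}$. Set $\beta=1/(4k^2\Delta)$ and, for $V\in\R^{d\times4}$ with orthonormal columns,
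\[
P_V=\frac1k\sum_{a\in[k]}P_{U_\beta N_a,V}.
\]
This is an equally weighted GMM. It is statistically easy to cluster.

\begin{theorem}\label{thm:easy}
Each $P_V$ has margin at least $2\Delta$, $\snr'\ge\Delta$, and covariance eigenvalues in $[\beta^2,1]$. There is an estimator $\hat c$, which does not use $V$, such that
$h(\hat c)\le Ck^5(d/\sqrt n+e^{-\Delta^2/10})$ with probability at least $1-e^{-d}$.
\end{theorem}

It is computationally hard, even when everything but $V$ is known.

\begin{theorem}\label{thm:sq}
Let $V$ be uniformly random.
\begin{enumerate}
\item[(a)] There is an oracle for $P_V$ with tolerance $d^{-m/10}$ against which every SQ algorithm with at most $2^{d^{1/3}}$ queries has $\E h(\hat c)\ge1-2/k$.
\item[(b)] If $n\le d^{m/5}$, every polynomial $F$ of degree at most $\sqrt d/16$ in $Y_1,\dots,Y_n$ satisfies $|\E F-\E_0F|^2\le(2/d)\mathrm{Var}_0F$. The subscript $0$ refers to standard normal data.
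\end{enumerate}
\end{theorem}

Part (b) is the usual low-degree criterion for hardness \cite{kwb}. Since $m\ge k^{1/57}$ and $\Delta$ may be any large function of $k$, part (a) rules out SQ complexity $d^{\,\mathrm{polylog}\,k}f(k)$ under every separation requirement that depends on $k$ alone. So the result of \cite{abbks} for Model 1 has no SQ analogue in Model 2. There is no conflict with \cite{cz}, because $k$ and the condition numbers grow here. We have not optimized the exponent $1/57$, and we do not know the best one.

\section{GMM with Polynomially Bounded Weights}\label{sec:poly}

\subsection{Model}
We now allow unequal weights in \eqref{eq:model}, all at least $1/\mathrm{poly}(k)$. The \emph{overlap} of two clusters is $\int\min(p_a,p_b)$. Algorithms are randomized circuits that map $Y_1,\dots,Y_n$ to $\hat z\in[k]^n$. We work with real numbers and do not track rounding. Our hardness assumption is the following form of LWE \cite{regev}.

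\begin{condition}\label{con:lwe}
For every constant $B_0>0$ there is $c_0\in(0,1)$ such that the following holds for all large $r$, with $\sigma=r^{-B_0}$. Draw $s$ uniformly from $\{\pm1\}^{r-1}$. No circuit of size $2^{r^{c_0}}$ distinguishes, with advantage $1/r$, independent samples
\[
(a,\ \ip as+e \bmod 1),\qquad a\sim\mathrm{Unif}[0,1)^{r-1},\quad e\sim\N(0,\sigma^2),
\]
from independent uniform samples on $[0,1)^r$.
\end{condition}

Standard LWE reduces to this version, with sign secrets and continuous samples, by \cite{mic} and \cite[Section 5]{gvv}.

\subsection{Lower Bound for All Algorithms}

\begin{theorem}\label{thm:lwe}
Assume Condition \ref{con:lwe} and fix $A\ge1$. There are constants $C_A,c>0$ such that, for infinitely many $k$ and every $d\ge k$, some finite family of $k$-component GMMs on $\R^d$ has the following properties.
\begin{enumerate}
\item[(a)] All weights and all covariance eigenvalues lie in $[k^{-C_A},1]$, and every two clusters have overlap at most $k^{-A}$.
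\item[(b)] The Bayes error is at most $k^{-A}$. With probability $1-o(1)$, exhaustive search on $k$ observations finds a classifier with error at most $k^{-A}$.
\item[(c)] For $n\ge k^2$, every algorithm of size at most $2^{k^c}$ has $\E h(\hat z,z^*)\ge1-k^{-c}$ on a uniformly random member of the family.
\end{enumerate}
\end{theorem}

In particular, no algorithm that runs in time quasi-polynomial in $d$ and $1/\min_aw_a$ clusters these mixtures, and polynomial time already fails for some $k=\mathrm{polylog}\,d$. The two lower bounds are not comparable. In Theorem \ref{thm:lwe} the weights are unequal, and the overlaps are small relative to $1/k$ but not relative to the smallest weight. We do not know whether the mixtures of Theorem \ref{thm:sq} are LWE-hard.

The reductions of \cite{brst,gvv} place the data near a hidden lattice, and the distant lattice points become exponentially light clusters. We dilate the lattice by a Gaussian factor. Each lattice point then sweeps out a needle, and a distant point still has polynomial weight because a small dilation brings it near the origin. Infinitely many needles arise in this way. Lemma \ref{lem:key} lets us replace all but polynomially many of them.

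\section{Proofs in Section \ref{sec:equal}}\label{sec:pf2}

\subsection{Proofs for the Construction}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $f=f_p$. For $s\in[0,1]$ put
\[
F(s)=f(\lambda\sqrt{s(1-s)},1-s),\qquad W(s)=e^{\lambda^2s/2},\qquad K=\max_{[0,1]}WF .
\]
Since $f$ is even in $a$, $F$ is a polynomial of degree at most $m$. By Lemma \ref{lem:facts}(c), $\max_Df=\max F\le K$. Note that $W(1)=m^{41}$.

\emph{Step 1: $f$ is small at the top of $D$.} The function $H=(1-v)^{-1/2}\exp(a^2/(2(1-v)))$ solves the same heat equation as $f$. At the boundary points with $v=1-s$ it is at least $m^{41}/W(s)$. The maximum principle therefore gives $f\le Km^{-41}H$ on $D\cap\{v<1\}$. In particular $0\le f(0,v)\le Km^{-41}(1-v)^{-1/2}$.

By Markov's inequality, $f(0,\cdot)$ exceeds half its maximum on an interval of length $1/(4m^2)$. That interval contains a point with $1-v\ge1/(4m^2)$. Hence, on $[0,1]$,
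\begin{equation}\label{eq:top}
|f(0,v)|\le4Km^{-40},\qquad|\partial_vf(0,v)|\le8Km^{-38}.
\end{equation}

\emph{Step 2: a scaling identity.} Let $\Psi(u)=e^{-u^2/2}\cosh(\lambda u)=1+\gamma u^2+O(u^4)$, where $\gamma=(\lambda^2-1)/2$. Put $I=\int_0^\infty(\Psi(u)-1-\gamma u^2)u^{-4}du$. The integrand is at most $e^\lambda$ on $[0,1]$ and at most $m^{41}u^{-4}$ beyond, so $I\le2m^{41}$. Completing the square gives
\[
\Phi(t):=\int p(x)\Psi(tx)\varphi(x)\,dx=\sqrt{1-s}\,W(s)F(s),\qquad s=\frac{t^2}{1+t^2}.
\]
The first two Taylor coefficients of $\Phi$ in $t^2$ are $\Phi_0=f(0,1)$ and $\Phi_2=\gamma\,\E g^2p(g)=\gamma(f+2\partial_vf)(0,1)$. Substituting $u=t|x|$ in $I$ and applying Fubini's theorem,
\begin{equation}\label{eq:scale}
\frac{4I}{\sqrt{2\pi}}\,\E p(\chi_4)=I\int p(x)|x|^3\varphi(x)\,dx=\int_0^\infty\frac{\Phi(t)-\Phi_0-\Phi_2t^2}{t^4}\,dt .
\end{equation}

\emph{Step 3: estimates.} Split the last integral at $\varepsilon=m^{-11}$. On $[0,\varepsilon]$, Markov's inequality bounds the second derivative of $\Phi$ with respect to $t^2$ by $Cm^4K$. This range therefore contributes at most $CKm^{-7}$ in absolute value. On $[\varepsilon,\infty)$, by \eqref{eq:top}, the subtracted terms contribute at most $|\Phi_0|\varepsilon^{-3}+|\Phi_2|\varepsilon^{-1}\le CKm^{-7}$. What remains is
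\[
\int_\varepsilon^\infty\Phi(t)t^{-4}dt=\int_{\varepsilon^2/(1+\varepsilon^2)}^1W(s)F(s)\frac{1-s}{2s^{5/2}}\,ds,
\]
whose integrand is nonnegative.

On an interval of length $\lambda^{-2}$, $W$ varies by a factor $e^{1/2}$. Markov's inequality on such intervals shows that $WF$ is $4m^2\lambda^2K$-Lipschitz. Thus $WF\ge K/2$ on an interval of length $4m^{-3}$. On its middle half both $s$ and $1-s$ are at least $m^{-3}$, so the remaining integral is at least $Km^{-6}/2$.

The right side of \eqref{eq:scale} is therefore at least $Km^{-6}/4$. Taking $p=1$ shows that $I>0$. The claim now follows from $I\le2m^{41}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:design}]
Identify $\R^4$ with $\mathbb C^2$. Each needle will be the law of $(X_s+\ii b)u$, where $u$ is a unit vector, $b=m^{-26}$ and $X_s\sim\N(\lambda\sqrt{s(1-s)},1-s)$. The bounds on means and variances are then immediate.

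\emph{Step 1: radii.} For a polynomial $q$ of degree at most $m/2$, let $p(x)=q(x^2)$, $\|q\|=\max_D|f_p|$ and $F^b_q(s)=\E q(X_s^2+b^2)$. By the maximum principle, $\|q\|=\max|F^0_q|$.

Since $q'(x^2)=\frac12\int_0^1p''(yx)\,dy$, the function associated with $q'$ is $\int_0^1(\partial_vf_p)(ya,y^2v)\,dy$. Lemma \ref{lem:facts}(b) gives $\|q'\|\le2m^2\|q\|$. Taylor expansion in $b^2$ then yields $|F_q^b-F_q^0|\le\eta\|q\|$ with $\eta=4m^{-50}$.

Suppose $F_q^b\ge0$. Then $f_p+\eta\|q\|\ge0$ on $D$, and Lemma \ref{lem:key} gives
\[
\E q(\chi_4^2)\ge\big((1-\eta)m^{-48}-\eta\big)\|q\|\ge\tfrac12m^{-48}\|q\|.
\]
Applied to $\pm q$, this shows that $F_q^b\mapsto\E q(\chi_4^2)$ is a well-defined functional. A nonnegative $F^b_q$ has at most $m$ monotone pieces, so $\int_0^1|(F_q^b)'|\le2m\|q\|\le4m^{49}\E q(\chi_4^2)$. Lemma \ref{lem:kane} provides points $s_j$, $j\in[m^{50}]$, such that for all such $q$,
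\begin{equation}\label{eq:radial}
m^{-50}\sum_j\E q(X_{s_j}^2+b^2)=\E q(\chi_4^2).
\end{equation}

\emph{Step 2: directions.} Let $J=[m^{-3},1-m^{-3}]$. If a polynomial $F$ of degree at most $m$ is nonnegative on $J$, Markov's inequality gives $\int_0^1F\ge\max_{[0,1]}|F|/(10m^2)$. By Lemma \ref{lem:kane} there are points $y_{j'}\in J$, $j'\in[m^4]$, whose average integrates all polynomials of degree at most $m$ exactly over $[0,1]$.

Let $Q=(m+1)^2$, and let $\iota$ be a bijection from the pairs $(j,j')$ to $\{0,\dots,m^{54}-1\}$. For $l\in\Z_Q$ put
\[
u_{jj'l}=\Big(\sqrt{y_{j'}}\,e^{2\pi\ii l/Q},\ \sqrt{1-y_{j'}}\,e^{2\pi\ii((m+1)l/Q+\iota(j,j')/k)}\Big).
\]
Take a monomial of degree at most $m$ in $u_1,\bar u_1,u_2,\bar u_2$, with net exponents $\alpha$ in $u_1$ and $\alpha'$ in $u_2$. Its average over $l$ vanishes unless $Q$ divides $\alpha+(m+1)\alpha'$. As $|\alpha|+|\alpha'|\le m$, this forces $\alpha=\alpha'=0$. The monomial is then a polynomial in $|u_1|^2$, which is uniform on $[0,1]$ when $u$ is uniform on the sphere. So for each $j$, the vectors $u_{jj'l}$ reproduce spherical averages up to degree $m$.

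Our $k$ needles are the laws of $(X_{s_j}+\ii b)u_{jj'l}$. For a polynomial of degree at most $m$ and $Z\in\mathbb C$, its spherical average at $Zu$ equals $q(|Z|^2)$ for some $q$ of degree at most $m/2$. Part (a) now follows from \eqref{eq:radial}.

\emph{Step 3: separation.} The arguments of the two coordinates of $u_{jj'l}$ differ by $2\pi(m^{55}l+\iota(j,j'))/k$. Since $\gcd(m,Q)=1$, these $k$ differences are distinct modulo $2\pi$. For two of the vectors, $u$ and $\tilde u$, we therefore have
\[
|\det(u,\tilde u)|=|R-R'e^{\ii\vartheta}|\ge2\sqrt{RR'}\,|\sin(\vartheta/2)|\ge4m^{-3}/k,
\]
where $R,R'\ge m^{-3}$ and $\vartheta$ is a nonzero multiple of $2\pi/k$ modulo $2\pi$.

Let $\zeta$ be the phase of $\det(u,\tilde u)$. The real linear functional $x\mapsto\mathrm{Im}(\bar\zeta\det(x,\tilde u))$ has norm one. It vanishes on $\mathbb C\tilde u$, and on the line $(\R+\ii b)u$ it equals $b|\det(u,\tilde u)|\ge k^{-2}$. This proves (b).
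\end{proof}

\subsection{Proofs for the Statistical and Computational Bounds}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
The eigenvalue bounds are immediate. Along the direction given by Theorem \ref{thm:design}(b), both clusters have standard deviation $\beta$, and their centers differ by at least $\rho k^{-2}\ge2\Delta\beta$. This is the margin bound.

Next, suppose $p_b(y)\ge p_a(y)$ at $y=\theta^*_a+\Sigma_a^{*1/2}x$. The two determinants differ by a factor of at most $\beta^{-2}$, so
\[
\|\Sigma_b^{*-1/2}(y-\theta^*_b)\|\le\|x\|+\sqrt{2\log(1/\beta)}\le\|x\|+\Delta.
\]
Projecting on the separating direction gives $2\Delta\le2\|x\|+\Delta$. Hence $\snr'\ge\Delta$.

Let $T_a\subset\R^4$ be the tube of radius $k^{-2}/8$ around $\rho$ times the line of $N_a$. The tubes are at distance at least $k^{-2}/4$ from each other. The law $U_\beta N_a$ leaves $T_a$ with probability $\mathbb P(\chi_3>\Delta/2)\le e^{-\Delta^2/10}$.

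For a frame $\tilde V$, let $S_a(\tilde V)=\{y:\tilde V^Ty\in T_a\}$. These sets are quadratic regions, a class of VC dimension $O(d^2)$. With probability at least $1-e^{-d}$, all their empirical masses are within $Cd/\sqrt n$ of the true ones. Put $\varepsilon=Cd/\sqrt n+e^{-\Delta^2/10}$. Choose any $\hat V$ for which every $S_a(\hat V)$ has empirical mass at least $1/k-\varepsilon$; the true $V$ qualifies. Let $\hat c=a$ on $S_a(\hat V)$. We may assume that $k^5\varepsilon$ is smaller than a small constant, as the claim is trivial otherwise.

Each $S_a(\hat V)$ has true mass at least $1/k-2\varepsilon$. So each cluster puts mass at most $2k^2\varepsilon$ outside their union. Suppose a cluster gives mass $t$ to $S_a(\hat V)$. Its covariance is at most $I_d$, so by Gaussian isoperimetry it gives mass at least $ck^{-2}\min(t,1-t)$ to the surrounding gap. Hence $\min(t,1-t)\le Ck^4\varepsilon$.

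Every cluster thus lies in a single set, up to mass $Ck^4\varepsilon$. Every set has mass at least $1/(2k)$, so this assignment is onto, and therefore bijective. Thus $h(\hat c)\le Ck^4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sq}]
For the density $p$ of $\N(\theta,\Sigma)$ on $\R^4$ with $\beta^2I\preceq\Sigma\preceq I$,
\[
\int p^2/\varphi_4=\det(\Sigma(2I-\Sigma))^{-1/2}e^{\theta^T(2I-\Sigma)^{-1}\theta}\le\beta^{-4}e^{\|\theta\|^2}.
\]
So each $U_\beta N_a$, and by convexity their average, satisfies Lemma \ref{lem:ngca} with $K=(k\Delta)^9\le d^{0.3}$. Thickening preserves Gaussian moments, so the average matches them up to degree $m$.

(a) The oracle returns $\E q(G)$ whenever this is a valid answer, and the exact value otherwise. Fix the algorithm's coins and run it on the answers $\E q(G)$. This produces a list of queries and a classifier $\hat c_0$, none of which depends on $V$.

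Apply Lemma \ref{lem:ngca}(a) with $s=\lfloor\sqrt d/(32(m+1))\rfloor\ge d^{1/3}$. By Markov's inequality, a given answer is invalid with probability at most $(Kd^{-(m+1)/4}d^{m/5})^s\le4^{-s}$. So the real run also outputs $\hat c_0$, except with probability $2^{-d^{1/3}}$.

Let $Z_{ab}$ be the probability of $\{\hat c_0=b\}$ under cluster $a$ minus its probability under $\N(0,I_d)$. Lemma \ref{lem:ngca}(a), with no matching moments and $s=1$, gives $\sum_{a,b}\E Z_{ab}^2\le k^2K\sqrt{32/d}\le k^{-4}$. Under any permutation, the accuracy of $\hat c_0$ is at most $1/k+\max|Z_{ab}|$. Hence $\E h(\hat c)\ge1-1/k-k^{-2}-2^{-d^{1/3}}\ge1-2/k$.

(b) Use Lemma \ref{lem:ngca}(b), noting that $nKd^{-(m+1)/4}\le1/d$.
\end{proof}

\section{Proofs in Section \ref{sec:poly}}\label{sec:pf3}

Let $B$ be a large constant depending on $A$. For large $r$ set
\[
m=r^3,\qquad\beta=\sigma=m^{-B},\qquad\delta=\beta^4,\qquad\mu^2=10B\log m,
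\]
so that $e^{-\mu^2/2}=\beta^5$ and $\mu^2\le m$. Constants $C$ do not depend on $B$. We call a quantity \emph{negligible} if it is $O(e^{-r})$, and write $\gamma_2=\N(0,I_2)$. For a polynomial $q$ on $\R^2$ of degree at most $m$, let
\[
f(u,a,v)=\E q((a+\sqrt v\,g)u),\qquad\|q\|_*=\max_{S^1\times D}|f|.
\]

\subsection{Construction of the Mixture}

\begin{lemma}\label{lem:plane}
If $f\ge0$ on $S^1\times D$, then $\gamma_2(q)\ge m^{-52}\|q\|_*$.
\end{lemma}
\begin{proof}
Let $u$ be uniform on $S^1$ and $y$ uniform on $[0,1]$. Then $\sqrt y\,\chi_4u\sim\gamma_2$. Let $f$ attain its maximum at $(u_0,a_0,v_0)$. Apply Lemma \ref{lem:key} to the even part of $x\mapsto q(\sqrt y\,xu)$ and average over $(u,y)$. This gives
$\gamma_2(q)\ge\frac12m^{-48}\,\E f(u,\sqrt y\,a_0,yv_0)$.
By Lemma \ref{lem:facts}, $f(u,\sqrt y\,a_0,yv_0)\ge\|q\|_*/2$ when $\|u-u_0\|\le c/m$ and $1-y\le c/(\lambda m^2)$. This event has probability at least $c/(\lambda m^3)$.
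\end{proof}

\paragraph{A Dilated Lattice.} Let $\Lambda=m^{-1}(\Z^2+(m^{-5},m^{-10}))$. Call $\zeta\in\Lambda$ \emph{near} if $\|\zeta\|\le m^3$, and \emph{far} otherwise. Define
\[
\Gamma(t)=\beta^5e^{-\mu^2t^2/2}e^{\mu^2t},\qquad\Gamma_*(t)=\beta^5e^{-\mu^2t^2/2}(e^{\mu^2t}-1-\mu^2t)\ge0,
\]
and the measures
\[
N_\zeta(q)=m^{-2}\!\int\Gamma(t)\varphi_2(t\zeta)q(t\zeta)\,dt,\qquad L_\zeta(q)=m^{-2}\!\int\Gamma_*(t)\varphi_2(t\zeta)q(t\zeta)\,dt .
\]
Put $S_\zeta=L_\zeta-N_\zeta$ for near $\zeta$ and $S_\zeta=L_\zeta$ for far $\zeta$. Let $L=\sum_\zeta L_\zeta$ and $S=\sum_\zeta S_\zeta$, so that $L=\sum_{\rm near}N_\zeta+S$.

For a given $\zeta$, write $u=\zeta/\|\zeta\|$, $v=\|\zeta\|^2/(\mu^2+\|\zeta\|^2)$, $\vartheta=\mu^2/\|\zeta\|$ and $c_\zeta=\beta^5m^{-2}(2\pi(\mu^2+\|\zeta\|^2))^{-1/2}$. With $X\sim\N(0,v)$ we have $N_\zeta(q)=c_\zeta\E e^{\vartheta X}q(Xu)$ and
\begin{equation}\label{eq:S}
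S_\zeta(q)=\begin{cases}-c_\zeta\,\E(1+\vartheta X)q(Xu),&\zeta\text{ near},\\ c_\zeta\,\E(e^{\vartheta X}-1-\vartheta X)q(Xu),&\zeta\text{ far}.\end{cases}
\end{equation}
So $N_\zeta$ is a needle of variance $v\ge m^{-C}$. Its mass $c_\zeta e^{\vartheta^2v/2}$ lies between $c_\zeta$ and $m^{-2}$, and it is at least $c\,m^{-2}/\mu$ when $\|\zeta\|\le1$.

The near needles have distinct directions. Indeed, take distinct near points with indices $j,j'\in\Z^2$. The determinant of the two points, multiplied by $m^2$, is
\[
\det(j,j')+(j_1-j_1')m^{-10}-(j_2-j_2')m^{-5}.
\]
Since $\|j-j'\|\le3m^4$, this is a nonzero multiple of $m^{-10}$. The lines therefore meet at angles of at least $m^{-C}$.

\begin{lemma}\label{lem:S}
The sums $\sum_\zeta\int e^{\|x\|^2/4}d|S_\zeta|$ and $\sum_\zeta\int_{\|x\|\le m}\varphi_2^{-1}d|S_\zeta|$ are at most $\beta^5m^C$. Moreover $|S(q)|\le\beta^5m^C\|q\|_*$ for every $q$ of degree at most $m$.
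\end{lemma}
\begin{proof}
We use \eqref{eq:S} and three facts. First, the density of $X$ is at most $v^{-1/2}\varphi$. Second, $\E\vartheta Xq(Xu)=\vartheta v\,\partial_af(u,0,v)$ and $\E e^{\vartheta X}q(Xu)=e^{\vartheta^2v/2}f(u,\vartheta v,v)$. Third, $|\partial_a^jf|\le(2m^2)^j\|q\|_*$ on $S^1\times D$.

There are at most $m^C$ near points, and for them $\vartheta\le m^C$. Each contributes at most $c_\zeta m^C\le\beta^5m^C$ to each of the three bounds, with an extra factor $\|q\|_*$ in the last.

For a far point, $\vartheta\le m^{-2}$. Use $|e^x-1-x|\le x^2e^{|x|}$ for the first two bounds, and Taylor expansion of $f$ at $a=0$ for the third. The contribution is then at most $c_\zeta\vartheta^2m^C$. Finally, $\sum_{\rm far}c_\zeta\vartheta^2\le\beta^5\mu^4\sum_{\rm far}m^{-2}\|\zeta\|^{-3}\le C\beta^5$.
\end{proof}

\paragraph{Replacing the Remainder.} Choose an $m^{-56}$-net $(u_j,a_j,v_j)$, $j\le J\le m^C$, of $S^1\times D$ with all $v_j\ge m^{-C}$. Rotate the $u_j$ one at a time, each by at most $m^{-56}$, so that all their lines and all near lattice lines meet at angles of at least $m^{-C}$. Let $Q_j$ be the law of $(a_j+\sqrt{v_j}\,g)u_j$.

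Suppose $Q_j(q)\ge0$ for all $j$. By Lemma \ref{lem:facts}, $f\ge-Cm^{-54}\|q\|_*$ everywhere. Lemma \ref{lem:plane}, applied to $q$ plus a constant, gives $\gamma_2(q)\ge\frac12m^{-52}\|q\|_*$. With Lemma \ref{lem:S} and $B$ large,
\[
\delta\gamma_2(q)+S(q)-\delta m^{-53}J^{-1}\sum_jQ_j(q)\ge0 .
\]
By Farkas' lemma there are $b_j\ge\delta m^{-53}/J$ such that
\[
\nu=\sum_jb_jQ_j-S-\delta\gamma_2
\]
annihilates all polynomials of degree at most $m$. Taking $q=1$ gives $\sum_jb_j\le2\delta$. Define
\begin{equation}\label{eq:M}
M=\sum_{\rm near}N_\zeta+\sum_jb_jQ_j+\beta\gamma_2=L+(\beta+\delta)\gamma_2+\nu .
\end{equation}
Its total mass $Z$ satisfies $c/\mu\le Z\le m^C$. Its number $k$ of components satisfies $m^8\le k\le m^C$.

For $s\in\{\pm1\}^{r-1}$ let $w=(s,-1)/\sqrt r$. Let $V_s$ have the columns $(w,0,0)$ and $(0,w,0)$ in $\R^r\times\R^r\times\R^{d-2r}$. Our family consists of the mixtures $P_s=P_{U_\beta M/Z,V_s}$.

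\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:lwe}]
\emph{Parts (a) and (b).} The bounds on weights and eigenvalues follow from the construction. Around the line of each needle, take the strip of half-width $\sqrt\beta$. The thickened needle leaves its strip with probability at most $\beta$. Every other cluster has standard deviation at least $m^{-C}$ across the strip, and so gives it mass at most $m^C\sqrt\beta$. This bounds all overlaps.

Let $c_s(y)$ be a near $\zeta$ whose strip contains $V_s^Ty$, with an arbitrary rule when there is none or several. The clusters other than the $N_\zeta$ have total weight at most $2\beta/Z$. So $c_s$ has error at most $m^C\sqrt\beta$, which is at most $k^{-A}$ for $B$ large.

For $s'\ne s$, the vector $V_{s'}^TY$ contains independent Gaussian noise of variance at least $1/r$ in each coordinate. It therefore falls in the union of the strips with probability $o(1)$, against $1-o(1)$ for $V_s^TY$. By Hoeffding's inequality and a union bound, maximizing the number of such observations over $s'$ recovers $s$ from $k$ samples.

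\emph{Simulating $P_s$.} Let $\varphi_{2,\beta}$ be the density of $\N(0,\beta^2I_2)$. The thickening is reversible with respect to $\gamma_2$. Hence, for a measure $\nu'$,
\begin{equation}\label{eq:ratio}
\frac{d(U_\beta\nu')}{d\gamma_2}(x)=\int\varphi_{2,\beta}(\rho x-y)\,\varphi_2(y)^{-1}\,d\nu'(y).
\end{equation}
For $\nu'=L$ this equals
\begin{equation}\label{eq:comb}
\int\frac{\Gamma_*(t)}{t^2}\Big[\frac{t^2}{m^2}\sum_{\zeta\in\Lambda}\varphi_{2,\beta}(\rho x-t\zeta)\Big]dt .
\end{equation}
The weight $\Gamma_*(t)/t^2$ is integrable, and the range $|t|>r$ contributes negligible mass.

Fix $|t|\le r$. The bracket is a product of two periodic functions of mean one. Write it as an average over the residue $\ell\in\Z_r$ of the first index $j_1$ of $\zeta$. For each $\ell$, both factors have the form in Lemma \ref{lem:sample}. Their periods are $r|t|/(m\rho)\le2/r$ and $|t|/(m\rho)$, and their relative noise levels are at least $\beta$. So two LWE samples produce the two blocks of an observation from this part of the mixture, \emph{for a residue $\ell$ of our choice}.

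Next consider $(\beta+\delta)\gamma_2+\nu$. The density of $\N(a_j,v_j)$ is at most $v_j^{-1/2}e^{\lambda^2/2}\varphi\le m^C\varphi$. Together with Lemma \ref{lem:S}, this shows that both integrals in Lemma \ref{lem:fourier} are at most $\beta^4m^C\le\beta^3$. By that lemma, up to negligible mass, the thickening of $(\beta+\delta)\gamma_2+\nu$ is $\beta+\delta$ times a mixture of the functions
\[
\varphi_2(x)\big(1+\kappa\cos(\ip\xi x+\vartheta)\big),\qquad0\le\kappa\le1/2,\quad\|\xi\|\ge\sqrt m/32 .
\]
To produce one of these, apply Lemma \ref{lem:sample} to the first block with $\Pi=2\pi/\|\xi\|\le2/r$ and $\sigma'=\sigma$. Draw $y_0$ from the density $1+\kappa e^{2\pi^2\sigma^2}\cos(2\pi y_0+\vartheta)$. Take the second block standard normal, and rotate the pair of blocks so that the first axis of $\R^2$ goes to $\xi/\|\xi\|$. For such an observation, draw $\ell$ uniformly and independently.

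Mix the two procedures according to \eqref{eq:M}, and pad with standard normal coordinates. We obtain independent pairs $(Y_i,\ell_i)$, with $\ell_i$ uniform on $\Z_r$, that have the following properties up to a negligible error per pair.
\begin{itemize}
\item On uniform input, $Y_i\sim\N(0,I_d)$ independently of $\ell_i$.
\item On LWE input, $Y_i\sim P_s$. Moreover, with probability at least $1-m^C\sqrt\beta$, $\ell_i$ is the residue of the first index of $c_s(Y_i)$.
\end{itemize}
The last claim holds because the part of \eqref{eq:comb} coming from $\zeta$ is $U_\beta L_\zeta$, and $\sum_\zeta|S_\zeta|$ has mass at most $\beta^5m^C$.

\emph{Part (c).} Run the algorithm on $Y_1,\dots,Y_n$ and compute
\[
T=\max_{\psi:[k]\to\Z_r}\frac1n\sum_i\mathbb I\{\psi(\hat z_i)=\ell_i\}
\]
by taking the most frequent residue in each output cluster. Answer ``LWE'' with probability $T$.

Choose $c$ so that $k^c\le r^{c_0}/C$, where $c_0$ corresponds to $B_0=3B$. Then $n\le2^{k^c}$, so the simulation errors add up to $o(1/r)$. On uniform input, $\hat z$ is independent of the residues. Hoeffding's bound for a maximum over $r^k$ maps gives
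\[
\E T\le\frac1r+\sqrt{\frac{k\log r}{2n}}+o(1/r)\le\frac2r .
\]
On LWE input, first compare $z^*_i$ with $c_s(Y_i)$ under $P_s$, and then compare $c_s(Y_i)$ with $\ell_i$ in the simulation. For $B$ large this gives $\E T\ge1-\E h(\hat z,z^*)-o(1/r)$.

If $\E h\le1-4/r$, the advantage exceeds $1/r$. The choices of procedure and of $t,\xi,\vartheta$ do not depend on the input, so by averaging they can be hard-wired without loss of advantage. The resulting circuit has size at most $2^{r^{c_0}}$, which contradicts Condition \ref{con:lwe}. Hence $\E h\ge1-4/r\ge1-k^{-c}$, after decreasing $c$ if necessary.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

The first lemma collects classical facts; see \cite{be} for (a) and \cite{kellogg} for (b).

\begin{lemma}\label{lem:facts}
All polynomials below have degree at most $m$.
\begin{enumerate}
\item[(a)] On an interval of length $l$, $\max|F'|\le2m^2\max|F|/l$ (Markov). For a trigonometric polynomial, $\max|F'|\le m\max|F|$ (Bernstein).
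\item[(b)] On a disc of radius $R$, $\max\|\nabla f\|\le m^2\max|f|/R$ (Kellogg). Hence both partial derivatives of $f$ are bounded on $D$ by $2m^2\max_D|f|$. The set $D$ is preserved by $(a,v)\mapsto(ya,y^2v)$ for $|y|\le1$.
\item[(c)] The function $f_p$ solves $\partial_vf=\frac12\partial_a^2f$. A smooth solution attains its extrema over $D\cap\{v\le v_1\}$ on $\partial D\cap\{v\le v_1\}$ (maximum principle).
\end{enumerate}
\end{lemma}

The next lemma is a form of Kane's theorem on designs \cite{kane}. We include a proof.

\begin{lemma}\label{lem:kane}
Let $\mathcal V$ be a finite-dimensional space of $C^1$ functions on a compact interval $J$ that contains the constants. Let $T$ be a linear functional on $\mathcal V$ with $T(1)=1$. Suppose $\int_J|F'|\le NT(F)/2$ for all nonnegative $F\in\mathcal V$. Then there are $x_1,\dots,x_N\in J$ with $N^{-1}\sum_iF(x_i)=T(F)$ for all $F\in\mathcal V$.
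\end{lemma}
\begin{proof}
Give $\mathcal V_0=\ker T$ an inner product. For a unit vector $F\in\mathcal V_0$ let $M=\max F$. The hypothesis, applied to $M-F$, gives $0<\int|F'|\le NM/2$. Let $Q$ be the quantile function of the density proportional to $(F-3M/4)_+$, and put $x_i(F)=N\int_{(i-1)/N}^{i/N}Q$.

These points depend continuously on $F$. They lie in intervals with disjoint interiors, at whose endpoints $F\ge3M/4$. Hence $\sum_iF(x_i(F))\ge3NM/4-\int|F'|>0$.

Extend $F\mapsto x(F)\in J^N$ continuously to the unit ball, using the convexity of $J^N$. The functionals $F_1\mapsto\sum_iF_1(x_i(F))$ on $\mathcal V_0$ define a continuous vector field on the ball that points outward on the sphere. By Brouwer's theorem it has a zero, which gives the required points.
\end{proof}

The following is the standard correlation argument for hidden subspaces \cite{dks,dkpz}.

\begin{lemma}\label{lem:ngca}
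Let $A$ be a density on $\R^4$ with $\int A^2/\varphi_4\le K$ that matches the Gaussian moments up to degree $m_1\ge0$. Let $V$ be uniformly random.
\begin{enumerate}
\item[(a)] For $|q|\le1$ and every integer $s\ge1$,
\[
\E_V|P_{A,V}(q)-\E q(G)|^{2s}\le K^s\big(32s(m_1+1)/d\big)^{s(m_1+1)/2}.
\]
\item[(b)] If $m_1\ge1$, every polynomial $F$ of degree at most $\sqrt d/16$ in $n$ observations from $P_{A,V}$ satisfies
\[
|\E F-\E_0F|^2\le\mathrm{Var}_0F\sum_{s\ge1}(nKd^{-(m_1+1)/4})^s.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $A/\varphi_4-1=\sum_{j>m_1}H_j$ into Hermite components, so that $\sum_j\|H_j\|^2\le K$. Write $H_{j,V}(y)=H_j(V^Ty)$ and $H_V=\sum_jH_{j,V}$. Let $V'$ be an independent copy of $V$ and $\kappa=\|V^TV'\|$.

Components of different degrees are orthogonal, and $|\ip{H_{j,V}}{H_{j,V'}}|\le\kappa^j\|H_j\|^2$. Each of the 16 entries of $V^TV'$ is distributed as a coordinate of a uniform unit vector. Hence $\E\kappa^j\le(16j/d)^{j/2}$ for $j\ge2$.

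For (a), the left side equals $\ip{q^{\otimes2s}}{\E H_V^{\otimes2s}}$. By the Cauchy--Schwarz inequality, it is at most $(\E\ip{H_V}{H_{V'}}^{2s})^{1/2}\le K^s(\E\kappa^{2s(m_1+1)})^{1/2}$.

For (b), project the likelihood ratio $\E_V\prod_i(1+H_V(Y_i))$ onto degrees at most $\sqrt d/16$. A term that involves $s$ observations has total degree $j\ge s(m_1+1)$, and $\E\kappa^j\le d^{-j/4}$ in this range. These terms contribute at most $\binom nsK^sd^{-s(m_1+1)/4}$ to the squared norm. Sum over $s\ge1$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $\nu$ be a signed measure on $\R^2$ that annihilates all polynomials of degree at most $m$. Suppose $\int e^{\|y\|^2/4}d|\nu|\le1$ and $\int_{\|y\|\le m}\varphi_2^{-1}d|\nu|\le\beta^3$. Then there is a complex measure $\omega$ on $\{\|\xi\|\ge\sqrt m/32\}$, of total variation at most $\beta/2$, such that $U_\beta\nu$ differs from $\varphi_2(x)\,\mathrm{Re}\int e^{\ii\ip\xi x}d\omega(\xi)$ by mass at most $e^{-cm}$.
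\end{lemma}
\begin{proof}
Restrict $\nu$ to $\|y\|\le m$, which changes it by mass at most $e^{-m^2/4}$. Let $H$ be the density, with respect to $\gamma_2$, of the thickened restriction. By \eqref{eq:ratio}, $H(x)=\int e^{\ii\ip\xi x}d\omega_0(\xi)$, where $\omega_0$ has total variation at most $\beta^3/(2\pi\beta^2)$.

The entire function $z\mapsto\int e^{z^Ty}d\nu$ on $\mathbb C^2$ is bounded by $e^{\|z\|^2}$ and vanishes to order $m+1$ at $0$. By the Schwarz lemma on the ball of radius $\sqrt m/2$, it is at most $4^{-m}e^{m/4}$ for $\|z\|\le\sqrt m/8$. There the restriction changes it by at most $e^{-m^2/5}$. Thickening replaces $z$ by $\rho z$ and multiplies by $e^{\beta^2z^Tz/2}$. Hence
\begin{equation}\label{eq:mgf}
\Big|\int e^{z^Ty}H(y)\varphi_2(y)\,dy\Big|\le e^{-m}\qquad\text{for }\|z\|\le\sqrt m/8 .
\end{equation}
Let $R=\sqrt m/16$ and $\psi(\xi)=\int_{\|\eta\|\le R}\varphi_2(\xi-\eta)\,d\eta$. Fourier inversion of $\varphi_2$ gives
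\[
\int\psi(\xi)e^{\ii\ip\xi x}d\omega_0(\xi)=\frac{e^{-\|x\|^2/2}}{2\pi}\int_{\|\eta\|\le R}e^{\ii\ip\eta x}\int e^{(x-\ii\eta)^Ty}H(y)\varphi_2(y)\,dy\,d\eta .
\]
By \eqref{eq:mgf}, this is at most $me^{-m}$ in modulus for $\|x\|\le R$. It is at most $1$ on the remaining set, which has Gaussian mass $e^{-R^2/2}$. Finally, $1-\psi\le e^{-R^2/8}$ on $\|\xi\|<R/2$. So we may take $\omega=(1-\psi)\mathbb I\{\|\xi\|\ge R/2\}\,\omega_0$.
\end{proof}

The last lemma uses the Gaussian preimage sampling of \cite{gvv}.

\begin{lemma}\label{lem:sample}
Let $0<\Pi\le2/r$, $\sigma'\ge\sigma$ and $y_0\in\R$. One input sample in Condition \ref{con:lwe} can be efficiently transformed into $x\in\R^r$ as follows. If the input is uniform, $x$ has density $\varphi_r(x)$. If the input is an LWE sample, $x$ has density
\[
\varphi_r(x)\sum_{j\in\Z}\frac1{\sigma'}\,\varphi\Big(\frac{\ip wx/\Pi-y_0-j}{\sigma'}\Big),\qquad w=\frac{(s,-1)}{\sqrt r}.
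\]
Both statements hold up to a factor $1\pm e^{-4r}$.
\end{lemma}
\begin{proof}
Given $(a,y)$, add noise to $y$ so that the noise level becomes $\sigma'$. Put $a'=(a,y-y_0)\bmod\Z^r$. For uniform input, $a'$ is uniform. For LWE input, its density is the periodized $\N(0,\sigma'^2)$ density evaluated at $\ip{a'}{(s,-1)}-y_0$.

Let $\tau=1/(\Pi\sqrt r)\ge\sqrt r/2$. Draw $x\sim\N(0,I_r)$ conditionally on $\tau x\equiv a'\pmod{\Z^r}$, one coordinate at a time. Then $\ip{a'}{(s,-1)}\equiv\ip wx/\Pi \pmod 1$. The density of $x$ is $\varphi_r(x)$ times the ratio of the densities of $a'$ and of $\tau G\bmod\Z^r$, evaluated at $\tau x$. By Poisson summation, the second density is $1+O(re^{-2\pi^2\tau^2})$.
\end{proof}

\end{document}
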